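\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exam}[thrm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\AGM}{AGM}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sk}{\mathsf{k}}

\begin{document}

\title[Exact steady states for boundary-driven spin chains]{Exact steady states for orthogonal, symplectic, \\ $E_6$ and $E_7$ boundary-driven spin chains}
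\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the exact non-equilibrium steady state of integrable spin chains with $\mf{so}_N$, $\mf{sp}_{2n}$, $E_6$ or $E_7$ symmetry, driven by Lindblad reservoirs acting on the two end sites. The reservoirs are built from a Hermitian symmetric pair. The steady state is unique and is expressed through a ratio of two Baxter operators, each given by a finite product. For the $\mf{sp}_{2n}$ and $\mf{so}_{2n}$ chains, where both boundary rates and both boundary fields are arbitrary, we determine the current and the density profile of a long chain.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum chain whose ends are coupled to two different reservoirs settles into a state that carries a current. If the reservoirs are Markovian, the density matrix obeys a Lindblad equation \cite{GKS,Li}, and this non-equilibrium steady state is a null vector of the generator. For an interacting chain it is rarely known in closed form, even when the Hamiltonian is integrable. The basic exception is due to Prosen \cite{Pr1}, who solved the spin-$\frac12$ Heisenberg chain with a source at one end and a sink at the other. The steady state has the form $\Omega\Omega^\dagger$. The amplitude $\Omega$ was later recognized as a matrix element of a monodromy matrix with an infinite-dimensional auxiliary space \cite{KPS,PIP,IlZu}; see the review \cite{Pr3}.

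The solution has been extended to $\mf{gl}_N$-symmetric chains \cite{IlZu,IlPr}, to $\mf{gl}_{n|m}$-symmetric chains \cite{Il} and to the Hubbard chain \cite{Pr2}. More recent solutions treat spin-$\frac12$ chains and circuits with other interactions or other kinds of driving \cite{PPZ,YLBRC,PoPr,ZPP,LiCh}. The problem of finding the solvable reservoirs of a given integrable chain in a systematic way is raised in \cite{IlZu,Il}. To our knowledge, no exact current-carrying steady state has been found for a chain whose symmetry is a simple Lie algebra outside type A. There are two difficulties. The type A solutions take their Lax operators from the evaluation homomorphism of the Yangian, which does not exist in other types. Also, the reservoirs are not known in advance: they must be found together with the state, and they must be completely positive.

Here we give such a solution for the fundamental chain of every simple Lie algebra other than $G_2$, $F_4$ and $E_8$. This includes the orthogonal and symplectic chains of \cite{ZaZa,KuSk,Rs} and the $E_6$ and $E_7$ chains of \cite{OgWi}. There are two main results. Theorem~\ref{T:ness} states that, for an explicit family of one-site reservoirs labelled by complex numbers $\alpha$ and $\beta$, the steady state is unique and is proportional to
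\[
\Omega\, q^{D}\,\Omega^\dagger, \qquad \Omega=\sQ(\alpha)\,\sQ(\hat\beta)^{-1}.
\]
Here $D$ is a conserved charge, $q$ and $\hat\beta$ are explicit functions of the parameters, and $\sQ(u)$ is a finite product of one-site and two-site operators. For $\mf{sp}_{2n}$ and $\mf{so}_{2n}$ there are reservoirs for which the two rates and the two boundary fields are all free. Theorem~\ref{T:limit} states that the current in these chains decays as the inverse square of the length, with a constant given by an arithmetic-geometric mean, and that the density profile is the square of a Jacobi elliptic function. For the spin-$\frac12$ chain, asymptotics of this kind were derived in \cite{Pr1,Pr3}. For $\mf{so}_{2n+1}$, $E_6$ and $E_7$ the jump operators are no longer elements of the Lie algebra, and complete positivity confines $\alpha$ and $\beta$ to bounded regions. In these cases we obtain the steady state but not its asymptotics.

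We start from a grading $\mf g=\mf p^-\oplus\mf k\oplus\mf p^+$, which cuts the space of one site into blocks. For $\mf k=\mf{gl}_n$ inside $\mf{sp}_{2n}$ or $\mf{so}_{2n}$ this is the block decomposition used in the nested Bethe ansatz of \cite{Rs,DVK,GeRe}. Because $\mf p^\pm$ are abelian, the jump operators can be moved through $\Omega$, and doing so exchanges the two reservoirs. Stationarity then reduces to the statement that each reservoir preserves the trace. Three ingredients have antecedents. Moving jump operators through an amplitude is the coherent absorber method of \cite{SRZ,RLC}, applied to the Heisenberg chain in \cite{YLBRC}. Ilievski \cite{Il} factorized the $\mf{gl}_{n|m}$ amplitudes into vacuum Baxter operators. Our $\sQ(u)$ plays the role of the $T$-series of Frenkel and Hernandez \cite{FrHe}, and its recursive definition has the shape of Zhang's coproduct formula \cite{Zh}. We prove all the properties of $\sQ(u)$ that we need directly.

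The plan is the following. Section~\ref{sec:prelim} fixes the notation and lists the chains. Section~\ref{sec:setup} introduces the reservoirs and the Baxter operator and derives the exchange relations. Section~\ref{sec:ness} constructs the steady state and proves its uniqueness. Section~\ref{sec:limit} treats long symplectic and orthogonal chains.

\section{Preliminaries and definitions}\label{sec:prelim}

\subsection{Lie algebras}

Let $\mf g$ be a complex simple Lie algebra and let $\dagger$ be the antilinear anti-involution defining its compact form. Fix an invariant bilinear form with $(F,F^\dagger)>0$ for $F\neq0$, and write the Killing form as $4\kappa\,(\cdot,\cdot)$. Let $Z=Z^\dagger\in\mf g$ be such that the eigenvalues of $\ad Z$ are $-1,0,1$, with eigenspaces
\[
\mf g=\mf p^-\oplus\mf k\oplus\mf p^+ .
\]
Then $(\mf g,\mf k)$ is a Hermitian symmetric pair. The subalgebras $\mf p^\pm$ are abelian and together generate $\mf g$.

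Choose a basis $\{X_a\}$ of $\mf p^+$ with $(X_a,X_b^\dagger)=\delta_{ab}$ and set $Y_a=X_a^\dagger$. Let $\sC\in\mf g\ot\mf g$ be the Casimir tensor and put
\[
\Theta=\sum_a X_a\ot Y_a,\qquad B_+=\sum_a Y_aX_a,\qquad B_-=\sum_a X_aY_a .
\]
The tensor $\Theta$ and the elements $B_\pm$ are $\mf k$-invariant. Moreover,
\begin{equation}\label{basic}
[Z\ot1,\sC]=\sum_a(X_a\ot Y_a-Y_a\ot X_a),\qquad B_--B_+=2\kappa Z .
\end{equation}
The second identity holds because both sides lie in $\mf k$ and pair with $K\in\mf k$ to give the trace of $\ad K$ on $\mf p^+$.

\subsection{Spin chains}

Let $V$ be a non-trivial finite-dimensional irreducible $\mf g$-module, with a scalar product for which $\dagger$ is the adjoint. Let $\omega$ be the largest eigenvalue of $Z$ on $V$ and set $D=\omega-Z$. Then
\[
V=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad D|_{V_m}=m,\qquad d_m:=\dim V_m>0 .
\]
The subalgebra $\mf p^+$ lowers $D$ by one and $\mf p^-$ raises it by one.

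On $V^{\ot\ell}$, superscripts in brackets show the sites on which an operator acts. Elements of $U(\mf g)$ without a superscript act diagonally, and $D=\sum_iD^{(i)}$.

\begin{defn}\label{D:site}
We call $V$ a site module if every $V_m$ is an irreducible $\mf k$-module and there is a function $\check R(x)=1+xh+O(x^2)$ with values in $\End_{\mf g}(V\ot V)$, holomorphic near $0$, such that $h=h^\dagger$ and
\begin{multline}\label{Rdef}
\check R(x_1-x_2)\Big(x_1D^{(1)}+x_2D^{(2)}+\tfrac12[Z^{(1)},\sC]\Big)\\
=\Big(x_2D^{(1)}+x_1D^{(2)}+\tfrac12[Z^{(1)},\sC]\Big)\check R(x_1-x_2).
\end{multline}
The Hamiltonian of the chain of length $\ell$ is $H=\sum_{i=1}^{\ell-1}h^{(i,i+1)}$.
\end{defn}

Equation \eqref{Rdef} is the usual linear equation for the rational $R$-matrix \cite{Dr,Ma}. Its first-order term is $[h,[Z^{(1)},\sC]]=2(Z^{(1)}-Z^{(2)})$, so $h$ is not a scalar.

Let $V$ be a site module. To treat the two ends of the chain together we write
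\[
V^+_m=V_m,\qquad V^-_m=V_{r-m},\qquad X^+_a=X_a,\qquad X^-_a=Y_a .
\]
By Schur's lemma, $B_\pm$ acts on $V^\pm_m$ by a scalar $b^\pm_m$. We have $b_0^\pm=0$. For $m\ge1$ we have $b^\pm_m>0$, since otherwise $\bigoplus_{j\ge m}V^\pm_j$ would be a submodule. Set
\[
c^\pm_m=\tfrac12\,(b^\pm_m-b^\pm_{m-1}-b^\pm_1),\qquad 1\le m\le r .
\]
Thus $c^\pm_1=0$. The second identity in \eqref{basic} and cyclicity of the trace give
\begin{equation}\label{bc}
b^-_{r-m}=b^+_m+2\kappa(\omega-m),\qquad d_mb^+_m=d_{m-1}b^-_{r-m+1},\qquad c^-_m=c^+_r-c^+_{r-m+1}.
\end{equation}

\subsection{Symmetric pairs}\label{sec:pairs}

We use the form $\tr FF'$ for $\mf{sl}_N$ and $\frac12\tr FF'$ for $\mf{so}_N$ and $\mf{sp}_N$, where $N=2n$ in the symplectic case. For $E_6$ and $E_7$ the roots have squared length $2$. Then $2\kappa$ equals $N$, $N-2$, $N+2$, $12$ and $18$, respectively. We take $V$ to be the vector module in the classical cases and a module of dimension $27$ or $56$ in the exceptional ones. The list below shows the pair $(\mf g,\mf k)$, the dimensions $d=(d_0,\dots,d_r)$ and the numbers $b^\pm=(b_1^\pm,\dots,b_r^\pm)$. The latter follow from \eqref{bc} and $\tr Z=0$.

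\begin{itemize}
\item AIII: $(\mf{sl}_N,\mf s(\mf{gl}_k\oplus\mf{gl}_{N-k}))$, with $d=(k,N-k)$, $b^+=(k)$, $b^-=(N-k)$.
\item CI: $(\mf{sp}_{2n},\mf{gl}_n)$, $n\ge2$, with $d=(n,n)$, $b^\pm=(n+1)$.
\item DIII: $(\mf{so}_{2n},\mf{gl}_n)$, $n\ge3$, with $d=(n,n)$, $b^\pm=(n-1)$.
\item BDI: $(\mf{so}_N,\mf{so}_2\oplus\mf{so}_{N-2})$, $N\ge5$, with $d=(1,N-2,1)$, $b^\pm=(1,N-2)$.
\item EIII: $(E_6,\mf{so}_{10}\oplus\C)$, with $d=(1,16,10)$, $b^+=(1,8)$, $b^-=(5,16)$.
\item EVII: $(E_7,E_6\oplus\C)$, with $d=(1,27,27,1)$, $b^\pm=(1,10,27)$.
\end{itemize}

In each case the $V_m$ are irreducible over $\mf k$. Type AIII is included only for comparison with \cite{Pr1,IlZu}.

\begin{lemma}\label{L:sites}
The modules listed above are site modules. For $\mf{sl}_N$, $\mf{so}_N$ and $\mf{sp}_N$ one may take, respectively,
\begin{equation}\label{h}
h=1-P,\qquad h=1-P+\kappa^{-1}P^{t},\qquad h=1-P-\kappa^{-1}P^{t},
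\end{equation}
where $P$ is the permutation and $P^t$ is $N$ times the projector onto the invariant vector.
\end{lemma}

\begin{proof}
We use the tensor product graph method of \cite{Ma}. In each case $V\ot V$ is a sum of pairwise non-isomorphic irreducible modules $U_j$, on which $\sC$ has distinct eigenvalues $\chi_j$:
\[
\begin{array}{lll}
\mf{sl}_N: & S^2,\ \Lambda^2 & \chi=1-\frac1N,\ -1-\frac1N;\\[2pt]
\mf{so}_N: & S^2_0,\ \Lambda^2,\ \mathbf 1 & \chi=1,\ -1,\ 1-N;\\[2pt]
\mf{sp}_N: & \Lambda^2_0,\ S^2,\ \mathbf 1 & \chi=-1,\ 1,\ -1-N;\\[2pt]
E_6: & \mathbf{351}',\ \mathbf{351},\ \overline{\mathbf{27}} & \chi=\frac43,\ -\frac23,\ -\frac{26}3;\\[2pt]
E_7: & \mathbf{1463},\ \mathbf{1539},\ \mathbf{133},\ \mathbf 1\qquad & \chi=\frac32,\ -\frac12,\ -\frac{21}2,\ -\frac{57}2 .
\end{array}
\]
Symmetric and antisymmetric components alternate along each row. The operator $Z^{(1)}-Z^{(2)}$ changes the symmetry, and it can link the trivial module only with the adjoint one. Hence it links only neighbours in a row.

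Let $\check R(x)$ act on $U_j$ by a scalar $R_j(x)$. Since $[Z^{(1)},\sC]=\frac12[Z^{(1)}-Z^{(2)},\sC]$, equation \eqref{Rdef} holds as soon as
\[
R_j(x)\,(\chi_{j'}-\chi_j-2x)=R_{j'}(x)\,(\chi_{j'}-\chi_j+2x)
\]
for all neighbours $j,j'$. These equations have a unique solution with $R_j=1$ on the highest component. It satisfies $R_j(0)=1$, and the eigenvalues of $h$ are real and obey $h_j-h_{j'}=4/(\chi_{j'}-\chi_j)$. In the classical cases this gives \eqref{h}.
\end{proof}

For $E_6$ the eigenvalues of $h$ are $0,2,\frac52$, and for $E_7$ they are $0,2,\frac{12}5,\frac{118}{45}$.

\section{Setting up the reservoirs and the Baxter operator}\label{sec:setup}

Throughout Sections~\ref{sec:setup} and~\ref{sec:ness}, $V$ is an arbitrary site module.

\subsection{Reservoirs}

For $u\in\C$ define operators on $V$ by
\[
A_\pm(u)|_{V^\pm_m}=\prod_{j=1}^m(u+c^\pm_j),\qquad M_\pm(u)=A_\pm(u)^{-1}\,\partial_uA_\pm(u).
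\]
For non-real $u$ the operators $A_\pm(u)$ are invertible. Put $\hat u=-u-c^+_r$. By \eqref{bc},
\begin{equation}\label{cross}
A_+(\hat u)A_-(u)=(-1)^D\prod_{j=1}^r(u+c^-_j),\qquad M_-(u)-M_+(\hat u)\in\C\cdot1 .
\end{equation}

\begin{defn}
Let $u$ be non-real and $y=\im u$. For a sequence $\bm a=(a_1,\dots,a_k)$ of length $|\bm a|=k$ the jump operator is
\[
L_{\pm,\bm a}(u)=A_\pm(u)\,X^\pm_{a_1}\cdots X^\pm_{a_k}\,A_\pm(u)^{-1}.
\]
The rates $w^\pm_1(u),\dots,w^\pm_r(u)$ are defined by
\begin{equation}\label{rates}
\sum_{k=1}^rw^\pm_k(u)\,v^k\equiv\frac{\partial}{\partial y}\log\sum_{m=0}^rg^\pm_m(u)\,v^m \pmod{v^{r+1}},\qquad
g^\pm_m(u)=\prod_{j=1}^m\frac{|u+c^\pm_j|^2}{b^\pm_j}.
\end{equation}
\end{defn}

\begin{lemma}\label{L:trace}
For both $u'=u$ and $u'=\bar u$ we have
\[
\sum_{k=1}^rw^\pm_k(u)\sum_{|\bm a|=k}L_{\pm,\bm a}(u')^\dagger L_{\pm,\bm a}(u')=-2\im M_\pm(u).
\]
\end{lemma}

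\begin{proof}
We drop the signs. On $V_m$ the inner sum vanishes if $k>m$. Otherwise it equals
\begin{equation}\label{LL}
\prod_{j=m-k+1}^m\frac{b_j}{|u+c_j|^2}=\frac{g_{m-k}}{g_m}.
\end{equation}
By \eqref{rates}, $\sum_{k=1}^mw_k\,g_{m-k}=\partial_yg_m$. So the left-hand side acts on $V_m$ by $\partial_y\log g_m=\sum_{j\le m}2y\,|u+c_j|^{-2}$, and so does the right-hand side.
\end{proof}

Write $\mc D[L]\rho=L\rho L^\dagger-\frac12(L^\dagger L\rho+\rho L^\dagger L)$.

\begin{defn}\label{D:lind}
Let $\im\alpha>0$ and $\im\beta>0$. The generator of the driven chain is
\begin{multline}\label{lind}
\mc L\rho=-\ii\big[H+\re M^{(1)}_+(\alpha)+\re M^{(\ell)}_-(\beta),\,\rho\big]\\
+\sum_{k=1}^r\sum_{|\bm a|=k}\Big(w^+_k(\alpha)\,\mc D\big[L^{(1)}_{+,\bm a}(\alpha)\big]+w^-_k(\beta)\,\mc D\big[L^{(\ell)}_{-,\bm a}(\beta)\big]\Big)\rho .
\end{multline}
The pair $(\alpha,\beta)$ is admissible if there is $q>0$ such that
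\begin{equation}\label{adm}
w^-_k(\beta)=q^k\,w^+_k(\alpha)\ge0\qquad\text{for }1\le k\le r .
\end{equation}
\end{defn}

For an admissible pair all rates are non-negative, so $\mc L$ is a Lindblad generator. The left reservoir drives its site towards $V_0$ and the right one towards $V_r$. Since $w_1^\pm(u)=2\im u/b^\pm_1$, the number $q$ must be
\begin{equation}\label{q}
q=\frac{b^+_1\im\beta}{b^-_1\im\alpha}.
\end{equation}
Admissible pairs exist for every chain of Section~\ref{sec:pairs}.

\begin{prop}\label{P:adm}
(i) In types AIII, CI and DIII every pair $(\alpha,\beta)$ is admissible. Write
\begin{equation}\label{param}
1/\alpha=\lambda_+-\ii\gamma_+/2,\qquad 1/\beta=\lambda_--\ii\gamma_-/2,
\end{equation}
with arbitrary $\lambda_\pm\in\mathbb R$ and $\gamma_\pm>0$. Then
\begin{equation}\label{lind1}
\mc L\rho=-\ii\big[H+\lambda_+D^{(1)}-\lambda_-D^{(\ell)},\rho\big]+\frac{\gamma_+}{b_1^+}\sum_a\mc D\big[X^{(1)}_a\big]\rho+\frac{\gamma_-}{b_1^-}\sum_a\mc D\big[Y^{(\ell)}_a\big]\rho .
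\end{equation}

(ii) In types BDI and EIII put $c=\frac{N-4}2$ and $c=3$, respectively, and set $f_\pm(u)=b^\pm_1(\re u+\frac c2)-|u|^2$. Then $(\alpha,\beta)$ is admissible if and only if
\[
\frac{f_+(\alpha)}{b^+_2\im\alpha}=\frac{f_-(\beta)}{b^-_2\im\beta}\ge0 .
\]
In particular, any two points of the semicircles $f_+(\alpha)=0$ and $f_-(\beta)=0$ form an admissible pair, and then only one-step jumps occur.

(iii) In type EVII the pair $\alpha=\beta=\ii y$ is admissible for $0<y\le\sqrt2$.
\end{prop}

\begin{proof}
For $r=1$ condition \eqref{adm} only defines $q$. We have $M_+(\alpha)=D/\alpha$, $M_-(\beta)=(1-D)/\beta$ and $L_{\pm,a}(u)=X^\pm_a/u$, which gives (i).

In case (ii) we have $c_2^\pm=c>0$ and $b^\pm_2=2b^\pm_1+2c$. Dropping the signs,
\[
w_2=\partial_yg_2-w_1g_1=2y\left(\frac{|u|^2+|u+c|^2}{b_1b_2}-\frac{|u|^2}{b_1^2}\right)=\frac{4yc\,f(u)}{b_1^2\,b_2}.
\]
Condition \eqref{adm} says that $w_2/w_1^2=c\,f(u)/(b_2\,y)$ is non-negative and takes the same value at both ends.

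In case (iii) we have $(c^\pm_1,c^\pm_2,c^\pm_3)=(0,4,8)$, so $w^+_k=w^-_k$ and $q=1$. At $u=\ii y$,
\begin{gather*}
w_2=\tfrac85\,y\,(2-y^2)\ge0,\\
w_3=\partial_y\big(g_3-g_1g_2+\tfrac13g_1^3\big)=\tfrac{64}{135}\,y\,(3y^4-11y^2+16)>0 . \qedhere
\end{gather*}
\end{proof}

\subsection{The Baxter operator}

We attach an inhomogeneity $x_i\in\C$ to each site and write $\bm x=(x_1,\dots,x_\ell)$.

\begin{defn}
The Baxter operator on $V^{\ot\ell}$ is
\begin{equation}\label{Q}
\sQ(u;\bm x)=A_+^{(1)}(u+x_1)\,E_1\,A_+^{(2)}(u+x_2)\,E_2\cdots E_{\ell-1}\,A_+^{(\ell)}(u+x_\ell),
\end{equation}
where $E_i=\exp\sum_{j>i}\Theta^{(i,j)}$. We abbreviate $\sQ(u)=\sQ(u;\bm 0)$.
\end{defn}

The exponentials are finite sums, because $\mf p^+$ acts nilpotently.

Let $\tau=\frac12(B_+-b_1^+D)\in\End V$. It acts on $V_m$ by $c^+_1+\dots+c^+_m$. Hence, for $X\in\mf p^+$ and $Y\in\mf p^-$,
\begin{equation}\label{AXY}
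A_+(u)\,Y=(uY+[\tau,Y])\,A_+(u),\qquad X A_+(u)=A_+(u)\,(uX-[\tau,X]).
\end{equation}
On $V^{\ot \ell}$ we use the operator
\begin{align}
T(\bm x)&=\sum_i\big(\tau^{(i)}+x_iD^{(i)}\big)+\sum_{i<j}\Theta^{(i,j)}\nonumber\\
&=\tfrac12B_++\sum_i\big(x_i-\tfrac12b^+_1\big)D^{(i)}+\tfrac12\sum_{i<j}\big[Z^{(i)},\sC^{(i,j)}\big].\label{T2}
\end{align}
The two expressions agree by \eqref{basic}.

\begin{prop}\label{P:Q}
The operator $\sQ=\sQ(u;\bm x)$ is the identity on $V_0^{\ot\ell}$. With $T=T(\bm x)$ and $Y\in\mf p^-$ it satisfies
\begin{equation}\label{QYT}
\sQ\,Y=(uY+[T,Y])\,\sQ,\qquad \sQ\,T=T\,\sQ .
\end{equation}
\end{prop}

\begin{proof}
The first claim holds because $\mf p^+V_0=0$ and $A_+(u)|_{V_0}=1$.

We prove \eqref{QYT} by induction, starting from $\ell=0$, where $\sQ=1$ and $T=Y=0$. A prime marks the corresponding operator for the sites $2,\dots,\ell$. Put
\[
A=A_+^{(1)}(u+x_1),\qquad \sigma=\tau^{(1)}+x_1D^{(1)},\qquad S=\sum_aX_a^{(1)}Y_a',\qquad\delta=\ad S .
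\]
Then $\sQ=Ae^{S}\sQ'$, $T=\sigma+T'+S$ and $Y=Y^{(1)}+Y'$. The derivation $\delta$ annihilates all $X_a^{(1)}$ and all $Y'_a$.

By \eqref{T2}, the operator $T'-\frac12B_+'$ is, up to an additive constant, the image of $Z$ under a $\mf g$-equivariant linear map. Since $[Y_b,[Z,Y]]=0$, it follows that
\[
[Y_b',[T',Y']]=\tfrac12[Y_b',[B_+',Y']]=\tfrac12\sum_aY_a'\,[Y_b,[X_a,Y]]' .
\]
Multiply by $X_b^{(1)}$, sum over $b$, and use the invariance of $\Theta$ under $[X_a,Y]\in\mf k$. This gives
\begin{equation}\label{key}
\delta[T',Y']=-\tfrac12\sum_{a,b}[X_b,[X_a,Y]]^{(1)}\,Y_a'Y_b'=-\tfrac12\,\delta^2Y^{(1)} .
\end{equation}
The middle expression is annihilated by $\delta$, because $[X_b,[X_a,Y]]\in\mf p^+$. By the induction hypothesis and \eqref{key},
\begin{align*}
e^S\sQ'\,Y&=e^S\big(Y^{(1)}+uY'+[T',Y']\big)\sQ'\\
&=\big(Y^{(1)}+\delta Y^{(1)}+uY'+[T',Y']\big)e^S\sQ' .
\end{align*}
Now multiply by $A$ on the left. It commutes with $\delta Y^{(1)}$, whose first-site components lie in $\mf k$. By \eqref{AXY}, $AY^{(1)}=(uY^{(1)}+[\sigma,Y^{(1)}])A$. As $[T,Y]=[\sigma,Y^{(1)}]+\delta Y^{(1)}+[T',Y']$, the first relation follows.

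For the second relation, note that $\delta T'=-\sum_aX_a^{(1)}[T',Y_a']$ and $\delta^2D^{(1)}=0$. So \eqref{key} gives
\[
\delta^2T'=\tfrac12\sum_aX_a^{(1)}\,\delta^2Y_a^{(1)}=\delta^2\sigma,\qquad \delta^3T'=\delta^3\sigma=0 .
\]
Therefore $e^\delta(\sigma+T'-\delta T')=\sigma+\delta\sigma+T'$. The induction hypothesis and \eqref{AXY} give, respectively,
\[
\sQ'\,T=(\sigma+T'+uS-\delta T')\,\sQ',\qquad T A=A\,(\sigma+T'+uS+\delta\sigma).
\]
These three identities combine to $Ae^S\sQ'\,T=T\,Ae^S\sQ'$.
\end{proof}

\subsection{Exchange relations}

Let $\bm x_{i\leftrightarrow i+1}$ be $\bm x$ with $x_i$ and $x_{i+1}$ interchanged, and put $\check R_i=\check R^{(i,i+1)}(x_i-x_{i+1})$.

\begin{crl}\label{C:exchange}
For all $u,v\in\C$ and all $\bm x$ near $\bm 0$,
\[
[\sQ(u;\bm x),\sQ(v;\bm x)]=0,\qquad \check R_i\,\sQ(u;\bm x)=\sQ(u;\bm x_{i\leftrightarrow i+1})\,\check R_i .
\]
\end{crl}

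\begin{proof}
Put $Y_{a,k}(\bm x)=(\ad T(\bm x))^kY_a$ for $k\ge0$. We first show that for generic $\bm x$ these operators generate $V^{\ot\ell}$ from $V_0^{\ot\ell}$. This condition is Zariski open in $\bm x$, so it suffices to find one point where it holds. Take distinct $x_1,\dots,x_\ell$. As $\lambda\to\infty$,
\[
\lambda^{-k}\,Y_{a,k}(\lambda\bm x)\longrightarrow\sum_ix_i^k\,Y_a^{(i)} .
\]
The span of these limits contains every $Y_a^{(i)}$, and $U(\mf p^-)V_0=V$. So the condition holds at $\lambda\bm x$ for large $\lambda$. By continuity we may now assume that $\bm x$ is generic.

Proposition~\ref{P:Q} gives $\sQ(u;\bm x)\,Y_{a,k}=(uY_{a,k}+Y_{a,k+1})\,\sQ(u;\bm x)$. If $G$ is the product of $\sQ(u;\bm x)$ and $\sQ(v;\bm x)$ in either order, then $G$ is the identity on $V_0^{\ot\ell}$ and
\[
G\,Y_{a,k}=\big(uv\,Y_{a,k}+(u+v)\,Y_{a,k+1}+Y_{a,k+2}\big)\,G .
\]
These properties determine $G$, which proves the first relation.

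The operator $\check R_i$ commutes with the diagonal action of $\mf g$ on sites $i$ and $i+1$. So \eqref{Rdef} and \eqref{T2} give $\check R_i\,T(\bm x)=T(\bm x_{i\leftrightarrow i+1})\,\check R_i$. If $G$ is either side of the second relation, then
\[
G\,Y_{a,k}(\bm x)=\big(uY_{a,k}(\bm x_{i\leftrightarrow i+1})+Y_{a,k+1}(\bm x_{i\leftrightarrow i+1})\big)\,G .
\]
Also $G=\check R_i$ on $V_0^{\ot\ell}=\ker D$, since $\check R_i$ preserves this subspace. Again these properties determine $G$.
\end{proof}

\section{Steady state of the driven chain}\label{sec:ness}

\subsection{The amplitude}

Fix $\ell\ge2$ and $\alpha,\beta$ in the upper half-plane. Recall that $\hat\beta=-\beta-c^+_r$.

\begin{defn}
The amplitude of the chain is the invertible operator $\Omega=\sQ(\alpha)\,\sQ(\hat\beta)^{-1}$.
\end{defn}

The next statement says that $\Omega$ exchanges the two reservoirs.

\begin{prop}\label{P:swap}
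For every sequence $\bm a$ we have
\begin{gather}
\big(H+M^{(1)}_+(\alpha)+M^{(\ell)}_-(\beta)\big)\,\Omega=\Omega\,\big(H+M^{(1)}_-(\beta)+M^{(\ell)}_+(\alpha)\big),\label{swapH}\\
L^{(1)}_{+,\bm a}(\alpha)\,\Omega=(-1)^{|\bm a|}\,\Omega\,L^{(1)}_{-,\bm a}(\bar\beta)^\dagger,\qquad
L^{(\ell)}_{-,\bm a}(\beta)\,\Omega=(-1)^{|\bm a|}\,\Omega\,L^{(\ell)}_{+,\bm a}(\bar\alpha)^\dagger.\label{swapL}
\end{gather}
\end{prop}

\begin{proof}
By Corollary~\ref{C:exchange} the inhomogeneous amplitude can be written in two ways,
\begin{equation}\label{two}
\Omega(\bm x)=\sQ(\alpha;\bm x)\,\sQ(\hat\beta;\bm x)^{-1}=\sQ(\hat\beta;\bm x)^{-1}\,\sQ(\alpha;\bm x),
\end{equation}
and it satisfies $\check R_i\,\Omega(\bm x)=\Omega(\bm x_{i\leftrightarrow i+1})\,\check R_i$. Let $\partial_i$ denote the derivative in $x_i$ at $\bm x=\bm 0$. Applying $\partial_i$ to the last relation gives $[h^{(i,i+1)},\Omega]=\partial_{i+1}\Omega-\partial_i\Omega$. Hence
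\[
[H,\Omega]=\partial_\ell\Omega-\partial_1\Omega .
\]
From \eqref{Q} we read off $\partial_1\sQ=M_+^{(1)}(u)\,\sQ$ and $\partial_\ell\sQ=\sQ\,M_+^{(\ell)}(u)$. We use the first expression in \eqref{two} at the left end and the second one at the right end:
\[
\partial_1\Omega=M_+^{(1)}(\alpha)\,\Omega-\Omega\,M_+^{(1)}(\hat\beta),\qquad
\partial_\ell\Omega=\Omega\,M_+^{(\ell)}(\alpha)-M_+^{(\ell)}(\hat\beta)\,\Omega .
\]
Together with \eqref{cross} this proves \eqref{swapH}.

Apart from the leftmost factor, site $1$ enters \eqref{Q} only through $\mf p^+$. Apart from the rightmost factor, site $\ell$ enters only through $\mf p^-$. Since $\mf p^\pm$ are abelian,
\begin{gather*}
\big(A_+(u)X_aA_+(u)^{-1}\big)^{(1)}\,\sQ(u)=\sQ(u)\,X_a^{(1)},\\
Y_a^{(\ell)}\,\sQ(u)=\sQ(u)\,\big(A_+(u)^{-1}Y_aA_+(u)\big)^{(\ell)} .
\end{gather*}
Using the two expressions in \eqref{two} as before, we obtain
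\begin{align*}
\big(A_+(\alpha)X_aA_+(\alpha)^{-1}\big)^{(1)}\,\Omega&=\Omega\,\big(A_+(\hat\beta)X_aA_+(\hat\beta)^{-1}\big)^{(1)},\\
\big(A_+(\hat\beta)^{-1}Y_aA_+(\hat\beta)\big)^{(\ell)}\,\Omega&=\Omega\,\big(A_+(\alpha)^{-1}Y_aA_+(\alpha)\big)^{(\ell)} .
\end{align*}
By \eqref{cross}, $A_+(\hat\beta)$ is proportional to $(-1)^DA_-(\beta)^{-1}$. Also $A_\pm(u)^\dagger=A_\pm(\bar u)$. This gives \eqref{swapL} for $|\bm a|=1$. The general case follows because each $L_{\pm,\bm a}$ is a product of commuting one-step jump operators.
\end{proof}

\subsection{The steady state and its uniqueness}

We need one more fact, which will give uniqueness.

\begin{lemma}\label{L:irred}
Let $\tilde H$ be the Hamiltonian in \eqref{lind}, including the boundary fields. The unital $\dagger$-algebra $\mc A$ generated by $\tilde H$ and the one-step operators $L^{(1)}_{+,a}(\alpha)$ is $\End(V^{\ot\ell})$.
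\end{lemma}

\begin{proof}
By \eqref{LL}, the kernel of $\sum_{|\bm a|=k}L_{+,\bm a}^\dagger L_{+,\bm a}$ in $V$ is $V_0\oplus\dots\oplus V_{k-1}$. So $\mc A$ contains the projectors onto the $V_m$ at site $1$. It then contains $A_+^{(1)}(\alpha)^{\pm1}$, the $X_a^{(1)}$ and the $Y_a^{(1)}$, and hence all operators at site $1$.

Suppose that $\mc A$ contains all operators at sites $1,\dots,j$, where $j<\ell$. Commuting $\tilde H$ with $F^{(j)}$ shows that $[F^{(j)},h^{(j,j+1)}]\in\mc A$ for $F\in\mf g$. The matrix entries of these commutators with respect to site $j$ are operators at site $j+1$, and they lie in $\mc A$. They generate a unital subalgebra $\mc B\subset\End V$ which is stable under $\dagger$ and $\ad\mf g$. It remains to show that $\mc B=\End V$.

Derivations of $\mc B$ annihilate its central idempotents. By Schur's lemma these idempotents are scalars, so $\mc B$ is a full matrix algebra: $V=U\ot U'$ and $\mc B=\End U$. Since derivations of $\End U$ are inner, this is a tensor product of $\mf g$-modules. Both factors are irreducible. If both were non-trivial, the traceless operator $\sC$ on $U\ot U'$ would be non-zero on the product of highest vectors. It would then be a non-scalar endomorphism of the irreducible module $V$. So either $\mc B=\End V$ or $\mc B=\C$.

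If $\mc B=\C$, then $[F^{(2)},h]=-[F^{(1)},h]$ acts only on the first factor of $V\ot V$. Hence $[G^{(2)},[F^{(2)},h]]=0$ for all $F,G\in\mf g$. As $\mf g=[\mf g,\mf g]$, the operator $h$ commutes with all $F^{(2)}$, and so with all $F^{(1)}$. Then $h$ is a scalar, which we have excluded.
\end{proof}

We can now state the first of our two main results.

\begin{thrm}\label{T:ness}
Let $V$ be a site module, let $(\alpha,\beta)$ be admissible and let $q$ be given by \eqref{q}. For every $\ell\ge2$ the generator \eqref{lind} has exactly one steady state, namely
\begin{equation}\label{rho}
\rho=\frac{\Omega\,q^D\,\Omega^\dagger}{\tr(\Omega\,q^D\,\Omega^\dagger)},\qquad \Omega=\sQ(\alpha)\,\sQ(-\beta-c^+_r)^{-1}.
\end{equation}
\end{thrm}

\begin{rmk}
By Lemma~\ref{L:sites} and Proposition~\ref{P:adm}, the theorem applies to the fundamental chains of $\mf{sl}_N$, $\mf{so}_N$, $\mf{sp}_{2n}$, $E_6$ and $E_7$. The algebras $G_2$, $F_4$ and $E_8$ have no element $Z$ of the required kind, and we make no claim about them.
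\end{rmk}

\begin{proof}[Proof of Theorem~\ref{T:ness}]
Put $H_{\rm eff}=H+M^{(1)}_+(\alpha)+M^{(\ell)}_-(\beta)$. By Lemma~\ref{L:trace} with $u'=u$,
\begin{align*}
\mc L\rho={}&-\ii\big(H_{\rm eff}\,\rho-\rho\,H_{\rm eff}^\dagger\big)
+\sum_{\bm a}w^+_{|\bm a|}(\alpha)\,L^{(1)}_{+,\bm a}(\alpha)\,\rho\,L^{(1)}_{+,\bm a}(\alpha)^\dagger\\
&+\sum_{\bm a}w^-_{|\bm a|}(\beta)\,L^{(\ell)}_{-,\bm a}(\beta)\,\rho\,L^{(\ell)}_{-,\bm a}(\beta)^\dagger,
\end{align*}
where $1\le|\bm a|\le r$. Substitute $\Omega\,q^D\Omega^\dagger$ for $\rho$ and move all operators inside by Proposition~\ref{P:swap}. The operator $q^D$ commutes with $H$ and $M_\pm$, and $q^DL_{\pm,\bm a}=q^{\mp|\bm a|}L_{\pm,\bm a}\,q^D$. We obtain
\[
\mc L\big(\Omega\,q^D\Omega^\dagger\big)=\Omega\,\big(G_-^{(1)}+G_+^{(\ell)}\big)\,q^D\,\Omega^\dagger,
\]
where
\begin{align*}
G_-&=2\im M_-(\beta)+\sum_{\bm a}q^{|\bm a|}\,w^+_{|\bm a|}(\alpha)\,L_{-,\bm a}(\bar\beta)^\dagger L_{-,\bm a}(\bar\beta),\\
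G_+&=2\im M_+(\alpha)+\sum_{\bm a}q^{-|\bm a|}\,w^-_{|\bm a|}(\beta)\,L_{+,\bm a}(\bar\alpha)^\dagger L_{+,\bm a}(\bar\alpha).
\end{align*}
Both operators vanish, by \eqref{adm} and Lemma~\ref{L:trace} with $u'=\bar u$. So \eqref{rho} is a steady state. It is positive definite because $\Omega$ is invertible.

Uniqueness follows from Frigerio's theorem \cite{Fr}. It states that if a Lindblad generator on a finite-dimensional space has a positive definite steady state, and if its Hamiltonian, its jump operators and their adjoints generate the full matrix algebra, then there is no other steady state. The second hypothesis holds by Lemma~\ref{L:irred}, because $w_1^+(\alpha)>0$.
\end{proof}

\begin{exam}
For the generator \eqref{lind1} of type CI or DIII with $\ell=2$, the state \eqref{rho} is proportional to
\[
(1+\zeta\,\Theta)\,(\gamma_-/\gamma_+)^D\,(1+\bar\zeta\,\Theta^\dagger),\qquad \zeta=\lambda_++\lambda_--\tfrac{\ii}{2}(\gamma_++\gamma_-).
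\]
\end{exam}

\begin{exam}
Consider $\mf{so}_N$ in type BDI, with $N\ge5$ odd or even. Label an orthonormal basis of $V_0$, $V_1$, $V_2$ by $+$, by $1\le j\le N-2$, and by $-$, so that $X_j=e_{+j}-e_{j-}$ in terms of matrix units. Take $c=\frac{N-4}2$ and $\alpha=\beta=\frac{\ii}{2}\sqrt{N-4}$. The left reservoir consists of the field $\frac2{N-3}\,e_{--}$ and the $N-2$ jump operators
\[
\frac{e_{+j}}{\alpha}-\frac{e_{j-}}{\alpha+c},
\]
each with rate $\sqrt{N-4}$. The right reservoir is obtained by exchanging $+$ and $-$. Here $q=1$ and $\Omega=\sQ(\alpha)\,\sQ(-\alpha-c)^{-1}$, where $A_+(u)$ has eigenvalues $1$, $u$, $u(u+c)$.
\end{exam}

\section{Current and density profile of the $\mf{sp}_{2n}$- and $\mf{so}_{2n}$-chains}\label{sec:limit}

In this section the type is CI or DIII, and $\mc L$ is the generator \eqref{lind1}. We put $\theta=2$ in type CI and $\theta=1$ in type DIII. By \eqref{q} and \eqref{param},
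\begin{equation}\label{Gamma}
\im\alpha=\frac2{\Gamma_+},\qquad \im\beta=\frac2{\Gamma_-},\qquad q=\frac{\Gamma_+}{\Gamma_-},\qquad\text{where}\quad\Gamma_\pm=\gamma_\pm+\frac{4\lambda_\pm^2}{\gamma_\pm}.
\end{equation}
Constants denoted by $C$, and those implied by $O(\cdot)$, depend only on $n$, $\alpha$ and $\beta$. We write $\Omega_\ell$ for the amplitude of the chain of length $\ell$.

\subsection{Matrix product form}

In suitable orthonormal bases of $V_0$ and $V_1$, the subalgebra $\mf p^-$ consists of the symmetric (CI) or antisymmetric (DIII) $n\times n$ matrices $V_0\to V_1$. Let $\mc F=\bigoplus_k\mc F_k$ be the space of polynomials in variables $\xi_a$, graded by degree. We give it the scalar product of the standard complex Gaussian measure, so that $\xi_a^\dagger=\partial/\partial\xi_a$. Put
\[
\Xi=\sum_a\xi_aY_a,\qquad \nabla=\sum_aX_a\frac{\partial}{\partial\xi_a}.
\]
With respect to $V=V_0\oplus V_1$, define
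\[
\sL=\begin{pmatrix}-\beta-{:}\nabla\Xi{:}&\nabla\\[2pt]-(\alpha+\beta)\,\Xi-{:}\Xi\nabla\Xi{:}&\ \alpha+\Xi\nabla\end{pmatrix}.
\]
The colons mean that in every matrix entry the derivatives stand on the right. This is an oscillator Lax matrix of the kind studied in \cite{FKT}.

\begin{lemma}\label{L:mpo}
We have $(-\beta)^\ell\,\Omega_\ell=\big(\sL^{(1)}\cdots\sL^{(\ell)}\cdot1\big)\big|_{\xi=0}$.
\end{lemma}

\begin{proof}
Here $\hat\beta=-\beta$ and $X_aX_b=0$ on $V$. So \eqref{Q} gives
\[
\Omega_\ell=A_+^{(1)}(\alpha)\Big(1\ot\Omega_{\ell-1}+\sum_aX_a\ot[Y_a,\Omega_{\ell-1}]\Big)A_+^{(1)}(-\beta)^{-1}.
\]
Let $\Omega_\ell(\xi)=e^{\Xi}\,\Omega_\ell\,e^{-\Xi}$, with $\Xi$ acting diagonally. The commutator of this polynomial with $Y_a$ is its derivative in $\xi_a$. Hence
\[
-\beta\,\Omega_\ell(\xi)={:}\begin{pmatrix}1&0\\ \Xi&1\end{pmatrix}\begin{pmatrix}-\beta&\nabla\\0&\alpha\end{pmatrix}\begin{pmatrix}1&0\\-\Xi&1\end{pmatrix}{:}\ \Omega_{\ell-1}(\xi)=\sL^{(1)}\,\Omega_{\ell-1}(\xi).
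\]
Since $\Omega_0(\xi)=1$, the claim follows.
\end{proof}

We split $\sL$ into five parts $\sL_s$, labelled by letters $s\in\{00,01,10,\circ,\bullet\}$. The first three are the corresponding blocks. The parts $\sL_\circ$ and $\sL_\bullet$ are the scalar and the traceless part of the block $11$. Since $\tr Y_aX_b=2\delta_{ab}$,
\begin{equation}\label{circ}
\sL_\circ=(\alpha+2k/n)\,1_{V_1}\quad\text{on }\mc F_k .
\end{equation}
Let $(\epsilon_s,\eta_s)$ be the row and column of the block containing $\sL_s$. Then $\sL_s$ changes the degree by $\epsilon_s-\eta_s$.

The heights of a word $\bm s=(s_1,\dots,s_\ell)$ are $k_i=\sum_{j\le i}(\eta_{s_j}-\epsilon_{s_j})$. Thus $01$ is a step up and $10$ is a step down. We call $\bm s$ \emph{closed} if all $k_i\ge0$ and $k_\ell=0$. Only closed words contribute in Lemma~\ref{L:mpo}, and there $\sL_{s_i}$ acts on $\mc F_{k_i}$. For a closed word put
\[
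W(\bm s)=\big\|\sL^{(1)}_{s_1}\cdots\sL^{(\ell)}_{s_\ell}\cdot1\big\|^2\,\prod_iq^{\eta_{s_i}},
\]
with the Hilbert--Schmidt norm. Different words give orthogonal operators, so
\[
\mc Z_\ell:=\sum_{\bm s}W(\bm s)=|\beta|^{2\ell}\tr\big(\Omega_\ell\,q^D\,\Omega_\ell^\dagger\big).
\]
Let $\mathbb P=W/\mc Z_\ell$. The joint distribution of $D^{(1)},\dots,D^{(\ell)}$ in the steady state is the distribution of $\epsilon_{s_1},\dots,\epsilon_{s_\ell}$ under $\mathbb P$.

\subsection{Weights of words}

Set $f_{00}=f_{01}=f_{10}=1$, $f_\circ=2/(n\theta)$ and $f_\bullet=1-f_\circ>0$.

\begin{lemma}\label{L:weights}
There is a constant $c_0\ge1$ such that every closed word satisfies
\[
W(\bm s)\le\overline W(\bm s):=\prod_{i=1}^\ell2\theta\,q^{\eta_{s_i}}f_{s_i}\,(k_i+c_0)^2 .
\]
If moreover $k_1,\dots,k_{\ell-1}\ge1$, then $W(\bm s)\ge\overline W(\bm s)\exp\big(-C\sum_i(k_i+1)^{-1}\big)$.
\end{lemma}

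\begin{proof}
Let $p_s=2+\epsilon_s-\eta_s$ and $\pi_s=2\theta^{p_s-1}f_s$. For an operator $\varrho$ on $\mc F_k$ put $\Phi_s(\varrho)=\sum_{j,j'}(\sL_s)_{jj'}\,\varrho\,(\sL_s)_{jj'}^\dagger$. If $\Pi_0$ is the projector onto $\mc F_0$, then
\[
W(\bm s)=\tr\big(\Phi_{s_1}\cdots\Phi_{s_\ell}(\Pi_0)\big)\prod_iq^{\eta_{s_i}} .
\]

\emph{Upper bound for one letter.} The operator $\sum_{j,j'}(\sL_s)_{jj'}^\dagger(\sL_s)_{jj'}$ preserves the degree and has total order $2p_s$ in the variables and derivatives. Write it with all derivatives on the left. Its expectation in $\psi\in\mc F_k$ is then the Gaussian integral of $|\psi|^2$ against a polynomial in $\xi,\bar\xi$. The terms of this polynomial have bidegree $(p,p)$ with $p\le p_s$. Its top part is $\tr(\Xi\Xi^*)^{p_s}$ for $s=00,01,10$, where $\Xi^*$ is the adjoint of the numerical matrix $\Xi$. For $s=\circ$ and $s=\bullet$ the top parts are
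\[
\tfrac1n(\tr\Xi\Xi^*)^2\qquad\text{and}\qquad\tr(\Xi\Xi^*)^2-\tfrac1n(\tr\Xi\Xi^*)^2 .
\]
On the sphere $|\xi|=1$ we have $\tr\Xi\Xi^*=2$. The eigenvalues of $\Xi\Xi^*$ are then at most $\theta$, because the non-zero singular values of an antisymmetric matrix come in pairs. So the top part is at most $\pi_s|\xi|^{2p_s}$. For a unit vector $\psi\in\mc F_k$, the integral of $|\xi|^{2p}|\psi|^2$ equals $\prod_{j=0}^{p-1}(k+\dim\mf p^-+j)$. Consequently, for $\varrho\ge0$ on $\mc F_k$,
\begin{equation}\label{up}
\tr\Phi_s(\varrho)\le\pi_s\,(k+1)^{p_s}\Big(1+\frac{C}{k+1}\Big)\tr\varrho .
\end{equation}

\emph{Lower bound for one letter.} Choose the basis so that $Y_1$ is the matrix $\sqrt2\,e_{11}$ (CI) or $e_{12}-e_{21}$ (DIII). Then $Y_1X_1Y_1=\theta Y_1$. The group $U(n)$ with complexified Lie algebra $\mf k$ acts unitarily on $\mc F$, and every $\Phi_s$ is equivariant. The unit vector $\psi_k=\xi_1^k/\sqrt{k!}$ has an extremal weight, which occurs only once in $\mc F_k$. It therefore generates an irreducible submodule of multiplicity one. Let $\Pi_k$ be the projector onto this submodule. The density matrix $\varrho_k=\Pi_k/\tr\Pi_k$ is the $U(n)$-average of the projector onto $\psi_k$.

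Put $k'=k+\epsilon_s-\eta_s$ and assume $k'\ge0$. The operator $\Phi_s(\varrho_k)$ is positive and invariant. By Schur's lemma,
\begin{equation}\label{low}
\Phi_s(\varrho_k)\ \ge\ \tr\big(\Pi_{k'}\Phi_s(\varrho_k)\big)\,\varrho_{k'}\ \ge\ \big\|\langle\psi_{k'},\sL_s\psi_k\rangle\big\|^2\,\varrho_{k'} .
\end{equation}
In the last matrix element we may replace $\Xi$ by $\xi_1Y_1$ and $\nabla$ by $X_1\,\partial/\partial\xi_1$. For $s=01,\,00,\,10,\,\circ,\,\bullet$ its squared norm is therefore at least
\[
2k,\quad \tfrac2\theta\,|\beta+\theta k|^2,\quad 2(k+1)\,|\alpha+\beta+\theta k|^2,\quad n\,|\alpha+2k/n|^2,\quad 2\theta f_\bullet\,k^2,
\]
respectively. Recall that $\alpha$, $\beta$ and $\alpha+\beta$ are non-real. So each of these numbers is at least $\pi_s(k+1)^{p_s}e^{-C/(k+1)}$, unless $k=0$ and $s\in\{01,\bullet\}$. This exception does not occur in a closed word with $k_1,\dots,k_{\ell-1}\ge1$.

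\emph{Conclusion.} In a closed word, each step up to height $k$ is matched by a step down to height $k-1$. Therefore
\[
\prod_i\pi_{s_i}(k_i+1)^{p_{s_i}}=\prod_i2\theta f_{s_i}(k_i+1)^2\prod_{i:\,s_i=01}\frac{k_i}{k_i+1}.
\]
The maps $\Phi_s$ are positive, so we may iterate \eqref{up} and \eqref{low}. This gives the two bounds.
\end{proof}

\subsection{Comparison with a product measure}

Let $\mu=\AGM(1,\sqrt q)$, where $\AGM$ is the arithmetic-geometric mean. Define $\varphi$ on $[0,1]$ by
\begin{equation}\label{phi}
\varphi'=\frac{\pi}{2\mu}\sqrt{q\cos^2\varphi+\sin^2\varphi},\qquad\varphi(0)=0 .
\end{equation}
By Gauss's integral formula for $\mu$ we have $\varphi(1)=\pi/2$. For $0<x<1$ put
\[
t=\tan^2\varphi,\qquad \Lambda=(1+t)(1+q/t),\qquad \sk=\frac{\sin\varphi\cos\varphi}{\varphi'},\qquad \nu_s=\frac{q^{\eta_s}\,t^{\epsilon_s-\eta_s}f_s}{\Lambda}.
\]
Then $\nu(x)$ is a probability distribution on the five letters. A direct computation gives
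\begin{gather}
(\log t)'=\frac2{\sk},\qquad \Lambda\,\sk^2=\frac{4\mu^2}{\pi^2},\label{id1}\\
\sum_s\epsilon_s\nu_s=\sin^2\varphi,\qquad \sum_s(\eta_s-\epsilon_s)\,\nu_s=\frac q{q+t}-\frac t{1+t}=\sk' .\label{id2}
\end{gather}
In particular, $\sk$ vanishes at $0$ and $1$, and $\sk'$ decreases strictly from $1$ to $-1$.

From now on $x_i=i/(\ell+1)$ and $\bar k_i=(\ell+1)\,\sk(x_i)$. The number $\bar k_i$ lies between two positive constant multiples of $\min(i,\ell+1-i)$. Let $\nu(\bm s)=\prod_i\nu_{s_i}(x_i)$ be the product measure on all words. By \eqref{id2}, the $\nu$-mean of $k_i$ is $\bar k_i+O(1)$.

\begin{prop}\label{P:compare}
As $\ell\to\infty$, we have $\mathbb P(\bm s)\le e^{o(\ell)}\,\nu(\bm s)$ uniformly in $\bm s$.
\end{prop}

\begin{proof}
Let $\bm s$ be closed and put $z_i=(k_i+c_0)/\bar k_i$. Since $0\le k_i\le\min(i,\ell-i)$, we have $k_i\le C\bar k_i$. Also $\sum_i1/\bar k_i=O(\log\ell)$. By \eqref{id1},
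\[
\log t(x_{i+1})-\log t(x_i)=2/\bar k_i+O(\bar k_i^{-2}).
\]
Summation by parts now gives
\[
\sum_{i=1}^\ell(k_{i-1}-k_i)\log t(x_i)=2\sum_{i=1}^\ell z_i+O(\log\ell).
\]
Combining this with the second identity in \eqref{id1}, we find
\begin{equation}\label{tilt}
\overline W(\bm s)=\mc N_\ell\,\nu(\bm s)\exp\Big(-2\sum_{i=1}^\ell(z_i-1-\log z_i)+O(\log\ell)\Big),
\end{equation}
where $\mc N_\ell=\big(8\theta\mu^2(\ell+1)^2/(\pi e)^2\big)^\ell$. As $z-1-\log z\ge0$, Lemma~\ref{L:weights} yields $W(\bm s)\le\ell^{\,C}\mc N_\ell\,\nu(\bm s)$. It remains to prove that $\mc Z_\ell\ge e^{-o(\ell)}\mc N_\ell$.

Fix $0<\delta<\frac14$ and put $m=\lfloor\delta\ell\rfloor$. Consider the words built as follows.
\begin{itemize}
\item The first $m$ letters are $\lfloor\ell\,\sk(\delta)\rfloor$ steps up, followed by letters $00$.
\item The middle letters are arbitrary, subject to $|k_i-\bar k_i|\le\ell^{2/3}$ for $m\le i\le\ell-m$.
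\item The last $m$ letters are letters $00$, followed by $k_{\ell-m}$ steps down.
\end{itemize}
For large $\ell$ this is possible, because $\sk(\delta)<\delta$ and $\sk(1-\delta)<\delta$. These words are closed and have $k_1,\dots,k_{\ell-1}\ge1$. Their $z_i$ are bounded above and below by positive constants that do not depend on $\delta$. In the middle part $z_i\to1$ uniformly. Hence
\[
\sum_i(k_i+1)^{-1}=O(\log\ell),\qquad \sum_i(z_i-1-\log z_i)\le C\delta\ell+o(\ell).
\]
By Kolmogorov's inequality, the $\nu$-probability of the condition on the middle letters tends to $1$. Since $\nu_s(x)\ge C^{-1}\min(x,1-x)^4$, any prescribed choice of the $2m$ outer letters has probability at least $\exp(-C\ell\,\delta\log\frac1\delta)$. Lemma~\ref{L:weights} and \eqref{tilt} now give
\[
\liminf_{\ell\to\infty}\frac1\ell\log\frac{\mc Z_\ell}{\mc N_\ell}\ge-C\,\delta\log\frac1\delta .
\]
Letting $\delta\to0$ completes the proof.
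\end{proof}

\subsection{Current and density profile}

The Hamiltonian conserves $D$. By \eqref{lind1}, the right reservoir injects this charge at rate $\gamma_-\tr(\rho\,(1-D^{(\ell)}))$ and the left one removes it at rate
\[
J_\ell=\gamma_+\tr\big(\rho\,D^{(1)}\big).
\]
In the steady state the two rates agree, and $J_\ell$ is the current. Our second main result determines it for long chains.

\begin{thrm}\label{T:limit}
Let $\rho$ be the steady state of the generator \eqref{lind1} for $\mf{sp}_{2n}$ $(\theta=2)$ or $\mf{so}_{2n}$ $(\theta=1)$, with arbitrary $\gamma_\pm>0$ and $\lambda_\pm\in\mathbb R$. Let $\Gamma_\pm$ be given by \eqref{Gamma}. Then
\begin{equation}\label{J}
\lim_{\ell\to\infty}\ell^2J_\ell=\frac{n\pi^2}{2\theta\,\AGM\big(\sqrt{\Gamma_+},\sqrt{\Gamma_-}\big)^2}.
\end{equation}
Moreover, for every real continuous function $F$ on $[0,1]$,
\begin{equation}\label{profile}
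\frac1\ell\sum_{i=1}^\ell F(i/\ell)\,D^{(i)}\longrightarrow\int_0^1F(x)\,\sin^2\varphi(x)\,dx
\end{equation}
in probability with respect to $\rho$, where $\varphi$ is defined by \eqref{phi}.
\end{thrm}

\begin{rmk}
In Jacobi's notation, $\sin\varphi(x)=\operatorname{sn}(K(m)\,x\,|\,m)$ with parameter $m=1-\Gamma_-/\Gamma_+$. The profile does not depend on $n$ or on the type. For equal rates $\gamma$ and no fields it is $\sin^2(\pi x/2)$, and $J_\ell\sim n\pi^2/(2\theta\gamma\ell^2)$. Up to the constant, this is the behaviour found for the isotropic spin-$\frac12$ chain in \cite{Pr1}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{T:limit}]
Fix $\varepsilon>0$. Under $\nu$ the letters are independent. By Hoeffding's inequality, the event $\max_i|k_i-\bar k_i|>\varepsilon\ell$ has exponentially small $\nu$-probability. So does the event that a given sum of uniformly bounded functions of single letters differs from its $\nu$-mean by more than $\varepsilon\ell$. By Proposition~\ref{P:compare}, both events also have exponentially small probability under $\mathbb P$. Together with the first identity in \eqref{id2}, this proves \eqref{profile}.

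Deleting the $i$th letter is a bijection from closed words of length $\ell$ with $s_i=\circ$ to closed words of length $\ell-1$. By \eqref{circ}, it divides the weight by $qn\,|\alpha+2k_i/n|^2$. So for every $i$,
\begin{equation}\label{insert}
\frac{\mc Z_{\ell-1}}{\mc Z_\ell}=\mathbb E\left[\frac{\mathbf 1\{s_i=\circ\}}{qn\,|\alpha+2k_i/n|^2}\right].
\end{equation}
Multiply by $\ell^2$ and average over $\ell/3\le i\le2\ell/3$. The resulting random variable is at most $C\ell^2$, because $\alpha$ is non-real. So exponentially unlikely events do not affect the limit. The estimates of the first paragraph and \eqref{id1} give
\[
\lim_{\ell\to\infty}\ell^2\,\frac{\mc Z_{\ell-1}}{\mc Z_\ell}=3\int_{1/3}^{2/3}\frac{n\,\nu_\circ(x)}{4q\,\sk(x)^2}\,dx=3\int_{1/3}^{2/3}\frac{dx}{2\theta\,\Lambda\,\sk^2}=\frac{\pi^2}{8\theta\mu^2}.
\]

Finally, a closed word cannot begin with a step down, and $\sL_\bullet$ vanishes on $\mc F_0$. So for a word of positive weight, $\epsilon_{s_1}=1$ forces $s_1=\circ$ and $k_1=0$. Then \eqref{insert} with $i=1$ gives
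\[
\tr\big(\rho\,D^{(1)}\big)=qn\,|\alpha|^2\,\mc Z_{\ell-1}/\mc Z_\ell .
\]
Since $\gamma_+|\alpha|^2q=2\im\beta=4/\Gamma_-$, we obtain $\ell^2J_\ell\to n\pi^2/(2\theta\,\Gamma_-\,\mu^2)$. This is \eqref{J}, by homogeneity of the arithmetic-geometric mean.
\end{proof}

\end{document}
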